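# Primitive polynomials with many coefficients prescribed in arbitrary positions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hansen–Mullen primitivity conjecture, proved by Cohen and Prešern, says that one coefficient of a primitive polynomial of degree $n$ over $\mathbb F_q$ can be prescribed in any position. We prove that $n/4-O(\log^2 n)$ coefficients can be prescribed in any positions, over every finite field. With $(1/4-\varepsilon)n$ prescribed coefficients and $n$ large, the polynomial can also be taken completely normal. For $q$ large in terms of $n$ we reach $n/2-3$ coefficients, which for even $n$ is within $2$ of the best possible.

## 1. Introduction

Let $F=\mathbb F_q$ have characteristic $p$, and let $E=\mathbb F_{q^n}$ with $n\ge2$. An element of $E$ is *primitive* if it generates $E^\times$. It is *completely normal* if, for every $d\mid n$, its conjugates over $\mathbb F_{q^d}$ form a basis of $E$ over $\mathbb F_{q^d}$. We use the same words for its minimal polynomial over $F$.

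Given $I\subseteq\{0,\dots,n-1\}$ and $a_i\in F$ for $i\in I$, put
$$\mathcal L=\{t^n+c_{n-1}t^{n-1}+\dots+c_0\in F[t]:\ c_i=a_i\text{ for all }i\in I\}.$$
The norm and the trace give necessary conditions for $\mathcal L$ to contain a primitive polynomial and a normal polynomial, respectively:

- **(P)** If $0\in I$, then $(-1)^na_0$ generates $F^\times$.
- **(N)** If $n-1\in I$, then $a_{n-1}\ne0$.

The prescribed coefficients problem asks how large $I$ may be, with no other restriction on positions or values. It goes back to Hansen and Mullen [HM]; see [Pa] for a survey.

### Previous results

*Irreducible polynomials.* Wan [W] treated one coefficient, and Pollack [Po] treated $(1-\varepsilon)\sqrt n$ coefficients in arbitrary positions. Ha [Ha], adapting work of Bourgain [Bo], reached $n/4-\log_q n-1$ for $q\ge16$. For large $n$ he also obtained $n/5$ for $q\ge5$ and $n/10$ for all $q$.

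*Primitive polynomials, arbitrary positions.* One coefficient can be prescribed, apart from a short list of exceptions, by Cohen [C2] and Cohen–Prešern [CP]. Fan and Wang [FW] proved the analogue for primitive normal polynomials of degree $n\ge15$.

*Primitive polynomials, special positions.* Cohen [C1] prescribed the first $n/3$ coefficients ($n/4$ if $q=2$). For $q$ large in terms of $n$, about the first half [FHF] or the last half [F] of the coefficients of a primitive normal polynomial can be prescribed.

*Primitive completely normal polynomials.* Their existence for all $q,n$, with no coefficients prescribed, is the Morgan–Mullen conjecture. Hellwig [He] recently completed its proof; the case $n\le q$ is due to Garefalakis and Kapetanakis [GK].

To my knowledge, no earlier result on primitive polynomials allows an unbounded number of coefficients in arbitrary positions.

### New results

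**Theorem 1.** *There is an absolute constant $C$ such that, for all $q$ and $n\ge 2$, if (P) holds and*
$$|I|\le n/4-C(\log n)^2,$$
*then $\mathcal L$ contains a primitive polynomial.*

For $q<16$ this improves Ha's proportions even for irreducible polynomials.

Let $Q$ be the product of the primes that divide $q^n-1$ but not $q-1$, and put $\kappa=\prod_{\ell\mid Q}(1-1/\ell)$. Let $\nu$ be the proportion of completely normal elements among the elements of $E$ of nonzero trace.

**Theorem 2.** *For every $\varepsilon>0$ there is $n_0$ such that, for all $q$ and all $n\ge n_0$, if (P) and (N) hold and $|I|\le(1/4-\varepsilon)n$, then $\mathcal L$ contains a primitive completely normal polynomial.*

*If moreover $0,n-1\in I$, the proportion of such polynomials among the irreducible members of $\mathcal L$ is $(1+o(1))\kappa\nu$ as $n\to\infty$, uniformly in $q$, $I$ and the $a_i$.*

**Theorem 3.** *For every $n\ge6$ there is $q_0(n)$ such that, for all $q\ge q_0(n)$ of any characteristic, if (P) and (N) hold and $|I\setminus\{0\}|\le n/2-3$, then $\mathcal L$ contains a primitive completely normal polynomial.*

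For even $n$, the bound $n/2$ fails for every $q$. Indeed, prescribe zero in all odd positions. Then every member of $\mathcal L$ is a polynomial in $t^2$, and a root of an irreducible member has order at most $2(q^{n/2}-1)<q^n-1$.

Thus the optimal proportion over large fields is exactly $1/2$. For fixed $q$ we do not determine it: it lies between $1/4$ and $1/2$.

### Method

Aguirre and Neumann [AN] detect primitivity and normality by multiplicative and additive characters and then sieve. In their hardest case [AN, §6] they place the candidates on a line, where Katz's estimate [K1] gives square-root cancellation.

We likewise use characters and a sieve, and our sums run along a different line. The characteristic polynomial of $\alpha\in E$ is the norm of the point $t-\alpha$ on the line $\{t-\alpha:\alpha\in E\}\subset E[t]$. After rational approximation, the conditions on the coefficients, primitivity and normality are all detected by characters of one finite group evaluated along this line. The only obstructions are Frobenius-invariant characters, and these account for (P) and (N). This gives Proposition 2.3, the main new estimate.

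The approximation step comes from Hayes [H2] and Pollack [Po]. Section 3 sharpens an argument of Bourgain and Ha.

**Notation.** Let $\sigma$ be the $q$-power Frobenius, $\operatorname{Tr}$ the trace from $E$ to $F$, and $\psi$ a nontrivial additive character of $F$. Put
$$f_\alpha=\prod_{i=0}^{n-1}(t-\alpha^{q^i}),\qquad A=\{\alpha\in E^\times:f_\alpha\in\mathcal L\},\qquad B=nq^{3n/4+2}.$$
A monic $f$ of degree $n$ equals $f_\alpha$ for exactly $\Lambda(f)$ elements $\alpha\in E$, where $\Lambda$ is the von Mangoldt function. For $g\in F[t]$, write $|g|=q^{\deg g}$ and $\varphi(g)=|(F[t]/g)^\times|$. In Sections 2–5 we may and do assume $n\ge8$.

## 2. A twisted exponential sum

Let $K$ be a finite field, $g\in K[t]$ monic, and $s\ge0$. Call two monic polynomials equivalent if they are congruent modulo $g$ and have the same first $s$ coefficients after the leading one. Missing coefficients count as $0$.

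The classes of polynomials coprime to $g$ form an abelian group $G_K(g,s)$ of order $|K|^s\,|(K[t]/g)^\times|$. For $j\ge s+\deg g$, each class contains the same positive number of monic polynomials of degree $j$ [H1]. We extend characters of this group by zero. The following is a standard consequence of Weil's Riemann hypothesis; see [G, §2].

**Lemma 2.1.** *If $\lambda$ is a nontrivial character of $G_K(g,s)$ and $j\ge1$, then*
$$\Big|\sum_{h\text{ monic},\ \deg h=j}\Lambda(h)\lambda(h)\Big|\le(s+\deg g)|K|^{j/2}.$$

The case $j=1$ is the estimate along a line.

For $\theta=(\theta_0,\dots,\theta_{n-1})\in F^n$, write $\theta(\sum c_jt^j)=\sum_{j<n}\theta_jc_j$. Put $m=\lceil n/2\rceil$.

**Lemma 2.2.** *For every $\theta$ there are a monic $g\in F[t]$ divisible by $t$ and an integer $s\ge1$, with $s+\deg g=m+2$, such that $\theta(f)=\theta(\tilde f)$ for all equivalent monic $f,\tilde f$ of degree $n$.*

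*Proof.* The equations $\theta(t^ig_0)=0$ for $0\le i<n-m$ impose at most $m$ linear conditions on a polynomial $g_0$ of degree at most $m$. They therefore have a monic solution. Take $g=tg_0$ and $s=m+1-\deg g_0$. If $f$ and $\tilde f$ are equivalent, then $f-\tilde f=g_0h$ with $\deg h<n-m$, so $\theta(f-\tilde f)=0$. ∎

For such $g,s$, let $\Phi$ be a function on $G_F(g,s)$ with $|\Phi|\le1$. By Parseval and Cauchy–Schwarz,
$$\Phi=\sum_\lambda\widehat\Phi(\lambda)\lambda,\qquad\sum_\lambda|\widehat\Phi(\lambda)|\le|G_F(g,s)|^{1/2}\le q^{(n+5)/4}.\tag{1}$$
We will also use $m+2\le n$ and
$$nq^{n/2}q^{(n+5)/4}+2n\le B.\tag{2}$$

**Proposition 2.3.** *Let $\chi$ be a character of $E^\times$ and let $\delta\in E$. Suppose that $\chi^q\ne\chi$ or $\delta\notin F$. Then, for every choice of $I$ and the $a_i$,*
$$\Big|\sum_{\alpha\in A}\chi(\alpha)\psi(\operatorname{Tr}\delta\alpha)\Big|\le B.$$

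*Proof.* The indicator function of $\mathcal L$ is the average of $\psi(\theta(f)-\sum_{i\in I}\theta_ia_i)$ over all $\theta$ supported on $I$. It therefore suffices to prove, for each $\theta$, that
$$\Big|\sum_{\alpha\in E^\times}\chi(\alpha)\psi(\operatorname{Tr}\delta\alpha)\psi(\theta(f_\alpha))\Big|\le B.$$

Take $g,s$ from Lemma 2.2. Using representatives of degree $n$, regard $\psi(\theta(f))$ as a function on $G_F(g,s)$. The polynomial $f_\alpha$ is coprime to $g$ unless $g(\alpha)=0$, which excludes at most $n$ elements $\alpha$. By (1) and (2), it is enough to show that every character $\lambda$ of $G_F(g,s)$ satisfies
$$\Big|\sum_{g(\alpha)\ne0}\chi(\alpha)\psi(\operatorname{Tr}\delta\alpha)\lambda(f_\alpha)\Big|\le nq^{n/2}.\tag{3}$$

For monic $h\in E[t]$ coprime to $g$, let $h_1$ be its next-to-leading coefficient. Let $Nh=\prod_{i<n}\sigma^i(h)\in F[t]$, where $\sigma$ acts on coefficients. Define
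$$\rho(h)=\chi(h(0))\,\psi(-\operatorname{Tr}\delta h_1),\qquad\lambda^*(h)=\rho(h)\lambda(Nh).$$
Since $t\mid g$ and $s\ge1$, the function $\rho$ is a character of $G_E(g,s)$. Since $\sigma(g)=g$, the map $N$ induces a homomorphism $G_E(g,s)\to G_F(g,s)$. Hence $\lambda^*$ is a character of $G_E(g,s)$.

Suppose $\lambda^*$ is trivial. As $N(\sigma h)=Nh$, we get $\rho(\sigma h)=\rho(h)$ for all $h$. The pair $(h(0),h_1)$ takes every value in $E^\times\times E$. It follows that $\chi^q=\chi$, and that
$$\psi(\operatorname{Tr}\delta c^q)=\psi(\operatorname{Tr}\delta c)=\psi(\operatorname{Tr}\delta^qc^q)\qquad\text{for all }c\in E.$$
The latter forces $\delta^q=\delta$. This contradicts the hypothesis, so $\lambda^*$ is nontrivial.

The summand in (3) is $\chi(-1)\lambda^*(t-\alpha)$. Thus (3) follows from Lemma 2.1 with $K=E$ and $j=1$. ∎

## 3. The size of $A$ over every field

**Proposition 3.1.** *There is an absolute constant $C_0$ such that, if $0\in I$, $a_0\ne0$ and $|I|\le n/4-C_0\log n$, then*
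$$\tfrac15q^{n-|I|}\le|A|\le4q^{n-|I|}.$$

*Proof.* Put $b=C_0\log n$ and $I'=I\setminus\{0\}$, so that $|I'|\le(n-1)/4-b$. Let $\Theta$ be the set of $\theta$ supported on $I'$. Then
$$|A|=q^{-|I'|}\sum_{\theta\in\Theta}\psi\Big(-\sum_{i\in I'}\theta_ia_i\Big)U(\theta),\qquad U(\theta)=\sum_{\substack{\deg f=n\\ f(0)=a_0}}\Lambda(f)\psi(\theta(f)),$$
where $f$ runs over monic polynomials.

**Step 1: evaluation of $U(\theta)$.** Take $g,s$ from Lemma 2.2. Let $\Phi(f)=1_{f(0)=a_0}\psi(\theta(f))$, viewed as a function on $G_F(g,s)$, and let $\Phi_0$ be its mean. Lemma 2.1 with $K=F$ and $j=n$, together with (1) and (2), gives
$$|U(\theta)-q^n\Phi_0|\le B.$$

For monic $k$ with $k(0)\ne0$ and $\deg k\le n-1$, let $V_k$ be the space of multiples of $tk$ of degree at most $n-1$. It has dimension $n-1-\deg k$. Say that $k$ *annihilates* $\theta$ if $\theta(V_k)=0$.

Let $g_1$ be the product of the distinct monic irreducible factors of $g$ other than $t$. Choose a monic $f_*$ of degree $n$ with $g_1\mid f_*$ and $f_*(0)=a_0$. Averaging over representatives of degree $n$ and using Möbius inversion, we get
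$$\Phi_0=\frac{|g_1|}{q^{n-1}(q-1)\varphi(g_1)}\sum_{k\mid g_1}\mu(k)\sum_{f\in f_*+V_k}\psi(\theta(f)).$$
The inner sum is $\psi(\theta(f_*))q^{n-1}/|k|$ if $k$ annihilates $\theta$, and is zero otherwise.

For $k,k'\mid g_1$, a dimension count gives $V_k+V_{k'}=V_{\gcd(k,k')}$. So there are two cases. If no divisor of $g_1$ annihilates $\theta$, then $\Phi_0=0$. Otherwise the divisors that do are exactly the multiples of one divisor $k_\theta$, and
$$\Phi_0=\frac{\psi(\theta(f_*))\,\mu(k_\theta)}{(q-1)\varphi(k_\theta)}.$$
For $\theta=0$ this is $1/(q-1)$. Consequently
$$\big||A|-Y\big|\le SY+B,\qquad Y=\frac{q^{n-|I'|}}{q-1},\qquad S=\sum_{\theta\ne0}\frac1{\varphi(k_\theta)},\tag{4}$$
where the last sum is over those $\theta\in\Theta$ for which $k_\theta$ exists.

**Step 2: counting by degree.** Let $R(d)$ be the number of $\theta\in\Theta$, including $0$, that are annihilated by some $k$ of degree at most $d$.

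If $k$ annihilates $\theta$, then $\theta_1,\dots,\theta_{n-1}$ satisfy a linear recurrence with characteristic polynomial $k$. Since $k(0)\ne0$, the recurrence runs in both directions. Hence $\deg k$ consecutive zeros force $\theta=0$. As $|I'|<\lfloor(n-1)/4\rfloor$, some four consecutive positions in $[1,n-1]$ avoid $I'$. Therefore $R(4)=1$.

Suppose $2d\le n-1$. If $k$ and $k'$ have degree at most $d$ and annihilate $\theta$ and $\theta'$, then $kk'$ annihilates $\theta-\theta'$. So the vectors counted by $R(d)$ are distinguished by their entries in any window of $2d$ consecutive positions in $[1,n-1]$. There are $\lfloor(n-1)/2d\rfloor$ disjoint windows, and we use one that meets $I'$ least.

- If $d\le2b$, then $\frac d2\lfloor\frac{n-1}{2d}\rfloor>\frac{n-1}4-\frac d2\ge|I'|$. So some window contains fewer than $d/2$ elements of $I'$.
- If $2b<d\le(n-1)/4$, there are at least $(n-1)/3d$ disjoint windows. So $R(d)\le q^{3d/4}$.
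- If $d>(n-1)/4$, then trivially $R(d)\le q^{|I'|}\le q^{d-b}$.

In summary,
$$R(d)\le q^{\lfloor(d-1)/2\rfloor}\quad(1\le d\le2b),\qquad R(d)\le q^{d-b/2}\quad(d>2b).\tag{5}$$

**Step 3: bounding $S$.** There are at most $q^j-1$ monic irreducibles $P\ne t$ of degree at most $j$, because $P\mapsto t^{j-\deg P}P$ is injective and misses $t^j$.

Let $k$ have degree $d$ with $k(0)\ne0$, and list its distinct irreducible factors $P_1,\dots,P_v$ by increasing degree. Then $|P_i|\ge i+1$, so $\varphi(k)\ge q^d/(v+1)$. Always $v\le d$, and $v\le(d+1)/2$ when $q=2$. Thus $1/\varphi(k)\le u(d)$, where $u$ is the decreasing function
$$u(d)=\frac{d+3}{2^{d+1}}\quad(q=2),\qquad u(d)=\frac{d+1}{q^d}\quad(q\ge3).$$

By (5), the terms of $S$ with $\deg k_\theta>2b$ contribute at most $n^2q^{-b/2}$.

The remaining terms all have $\deg k_\theta\ge5$. For each $j$, at most $q^{j-1}-1$ of them have $\deg k_\theta\le2j$. Listing them by increasing degree, we see that they contribute at most
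$$(q^2-1)u(5)+\sum_{j\ge3}(q^j-q^{j-1})u(2j+1).$$
For $q=2$ this equals $\frac38+\sum_{i\ge5}i2^{-i}=\frac34$. For $q\ge3$ it is at most $2\sum_{i\ge3}i3^{-i}=\frac7{18}$.

Finally, $q^{n-|I|}\le Y\le2q^{n-|I|}$, so $B/Y\le nq^{2-b}$. For $C_0$ large we have $S\le0.76$ and $B\le0.01Y$. Now (4) gives the result. ∎

## 4. Proof of Theorem 1

At the cost of one more prescribed coefficient, assume that $0\in I$ and that (P) holds.

Every $\alpha\in A$ has a norm that generates $F^\times$. So $\alpha$ is not an $\ell$-th power for any prime $\ell\mid q-1$. Hence $\alpha$ is primitive if and only if it is not an $\ell$-th power for any prime $\ell\mid Q$.

Let $r$ be the number of primes dividing $Q$. Then
$$r\le n\log_2q,\qquad\kappa\ge\frac1{r+1},\qquad H:=\sum_{\ell\mid Q}\frac1\ell\le\log(r+1).$$

For $d\mid Q$, let $A_d$ be the set of $d$-th powers in $A$. The indicator function of the $d$-th powers is $d^{-1}\sum_{\chi^d=1}\chi$. Since $\gcd(d,q-1)=1$, every nontrivial $\chi$ in this sum satisfies $\chi^q\ne\chi$. Proposition 2.3 gives
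$$\big||A_d|-|A|/d\big|\le B.$$

Let $y$ be the least even integer with $y\ge8\log(r+2)$, and let $\omega$ count distinct prime factors. By the Bonferroni inequalities (Brun's pure sieve), the number of primitive elements of $A$ is at least
$$\sum_{d\mid Q,\ \omega(d)<y}\mu(d)|A_d|\ \ge\ |A|\Big(\kappa-\frac{H^y}{y!}\Big)-(r+1)^{y-1}B.$$
Here
$$H^y/y!\le(eH/y)^y\le e^{-y}\le(r+2)^{-8}\le\kappa/2.$$
By Proposition 3.1, the lower bound is positive as soon as
$$q^{n/4-|I|}>10nq^2(r+1)^y.$$
The logarithm to base $q$ of the right side is
$$O\Big(\log n+\frac{(\log n+\log\log3q)^2}{\log q}\Big)=O\big((\log n)^2\big),$$
with an absolute constant. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

Let $d\mid n$, and let $t$ act on $E$ as $\sigma^d$. By the normal basis theorem, $E\cong\mathbb F_{q^d}[t]/(t^{n/d}-1)$ as a module. An element is normal over $\mathbb F_{q^d}$ exactly when it lies in no maximal submodule.

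The number $M_d$ of maximal submodules is the number of distinct monic irreducible factors of $t^{n/d}-1$ over $\mathbb F_{q^d}$. So the set $\mathcal C$ of completely normal elements is the complement of a union of $M=\sum_{d\mid n}M_d$ subspaces over $F$. This description is also the starting point of [GK] and [He].

**Lemma 5.1.** *As $n\to\infty$, we have $M=o(n\log q)$ uniformly in $q$.*

*Proof.* Put $w=\omega(n)$ and $Z=\sum_{d\mid n}n/d$. Since $M_d\le n/d$, Mertens' theorem gives $M\le Z\ll n\log(w+2)$. Take any sequence of pairs $(q,n)$ with $n\to\infty$. By passing to subsequences, it suffices to treat three cases.

*Case 1: $w$ is bounded.* Fix $d$. Separating the irreducible factors of degree at most $\frac12\log_{q^d}(n/d)$ from the others gives
$$M_d\le\sqrt n+\frac{2n\log q}{\log(n/d)}=o(n\log q).$$
For any $y$, the divisors $d>y$ contribute at most $ny^{-1/2}\sum_{d\mid n}d^{-1/2}\le4^wny^{-1/2}$. As $y$ is arbitrary, the claim follows.

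*Case 2: $w\to\infty$ and $\log q\ge\sqrt w$.* Then $M\ll n\log w=o(n\log q)$.

*Case 3: $w\to\infty$ and $\log q<\sqrt w$.* Put $y=w^{1/5}$. The integer $\prod_{j\le y}(q^j-1)$ has at most $y^2\log_2q=o(w)$ prime factors. So eventually $n$ has a prime factor $\ell\ne p$ such that the order $v$ of $q$ modulo $\ell$ exceeds $y$. In particular $\ell>y$.

The divisors $d$ that are multiples of $\ell$ contribute at most $Z/\ell$. If $\ell\nmid d$, then at most $n/(d\ell)$ roots of $t^{n/d}-1$ have order prime to $\ell$. All other roots have degree at least $v/\gcd(v,d)$ over $\mathbb F_{q^d}$. Writing $\tau$ for the divisor function, we obtain
$$M\le\frac{2Z}\ell+\frac1v\sum_{d\mid n}\frac nd\gcd(v,d)\le Z\Big(\frac2\ell+\frac{\tau(v)}v\Big)\ll\frac{n\log w}{w^{1/10}}=o(n).\qquad∎$$

**Lemma 5.2.** *For every $c\in F^\times$, the proportion of completely normal elements among the elements of trace $c$ is $\nu$. Moreover $\nu\ge2^{-M}$.*

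*Proof.* The set $\mathcal C$ is stable under multiplication by $F^\times$ and contains no element of trace zero. This proves the first assertion and shows that $\nu\ge|\mathcal C|/q^n$.

By the theorem of Blessenohl and Johnsen [BJ], there is an element $\alpha_0\in\mathcal C$. For each of the $M$ subspaces, choose an $F$-linear form that vanishes on it but not at $\alpha_0$. The product of these forms is a nonzero function on $E\cong F^n$, supported in $\mathcal C$.

Represent this function by a polynomial of total degree at most $M$ and of degree less than $q$ in each variable. Let $\prod z_i^{e_i}$ be its lexicographically leading monomial. By induction on the number of variables, the polynomial is nonzero at no fewer than $\prod(q-e_i)$ points. Since $1-e_i/q\ge1/(e_i+1)\ge2^{-e_i}$, we get $|\mathcal C|\ge2^{-M}q^n$. ∎

*Proof of Theorem 2.* After prescribing at most two more coefficients and halving $\varepsilon$, we may assume that $0,n-1\in I$ and that (P) and (N) hold.

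The Fourier coefficients of the indicator function of a subspace have absolute sum $1$, and this norm is submultiplicative. Hence
$$1_{\mathcal C}(\alpha)=\sum_{\delta\in E}\gamma_\delta\,\psi(\operatorname{Tr}\delta\alpha),\qquad\sum_\delta|\gamma_\delta|\le2^M.$$
Average this identity over the elements of trace $-a_{n-1}$. The terms with $\delta\notin F$ vanish, so by Lemma 5.2,
$$\sum_{\delta\in F}\gamma_\delta\,\psi(-\delta a_{n-1})=\nu.$$

On $A$, the indicator function of the primitive elements is
$$\sum_{d\mid Q}\frac{\mu(d)}d\sum_{\chi^d=1}\chi=\sum_{\chi^Q=1}\beta_\chi\,\chi,\qquad\beta_1=\kappa,\qquad\sum_\chi|\beta_\chi|\le2^r.\tag{6}$$

Multiply the two expansions and sum over $A$. The terms with $\chi=1$ and $\delta\in F$ contribute exactly $\kappa\nu|A|$. Proposition 2.3 applies to every other term. So the number of primitive elements in $A\cap\mathcal C$ differs from $\kappa\nu|A|$ by at most $2^{r+M}B$.

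By Proposition 3.1 and Lemma 5.2, the relative error is at most
$$5(r+1)\,2^{r+2M}\,nq^{2-\varepsilon n}.$$
The bound $\omega(x)\ll\log x/\log\log x$ gives $r\ll n\log q/\log n$. Together with Lemma 5.1, this shows that the relative error is $q^{-\varepsilon n+o(n)}$, uniformly in $q$.

Finally, at most $2q^{n/2}=o(|A|)$ elements lie in proper subfields of $E$ containing $F$. So $\mathcal L$ has $(1+o(1))|A|/n$ irreducible members. Both assertions follow. ∎

## 6. Proof of Theorem 3

We may assume $0\in I$, so that $a_0\ne0$. Put $J=\{1,\dots,n-1\}\setminus I$. Then $|J|\ge n/2+2$.

The interval $[1,n-1]$ is covered by at most $(n+2)/4$ blocks of four consecutive integers. Some block therefore contains three elements of $J$. So, for some $i$, the set $J$ contains one of
$$i+\{0,1,2\},\qquad i+\{0,1,3\},\qquad i+\{0,2,3\}.\tag{7}$$
In particular, $J$ contains two consecutive integers $j_0$ and $j_0+1$.

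Let $\bar F$ be an algebraic closure of $F$. Take indeterminates $c_j$ for $j\in J$, and put
$$f_0=t^n+\sum_{j\in I}a_jt^j,\qquad\mathbf f=f_0+\sum_{j\in J}c_jt^j,\qquad K=\bar F(c_j:j\in J).$$
Let $\Omega=K(x_1,\dots,x_n)$ be the splitting field of $\mathbf f$, where the $x_a$ are its roots.

**Lemma 6.1.** *The polynomial $\mathbf f$ is separable, and $\operatorname{Gal}(\Omega/K)=S_n$.*

*Proof.* We use the classical criterion, applied in a similar setting in [BBR], that a doubly transitive group containing a transposition is $S_n$.

*Double transitivity.* The polynomial $\mathbf f$ is irreducible, since it is linear in $c_{j_0}$ and $a_0\ne0$. Its derivative is nonzero, since $p$ does not divide both $j_0$ and $j_0+1$. So it is separable.

Consider the variety of triples $(c,x,x')$ with $x\ne x'$ and $\mathbf f(x)=\mathbf f(x')=0$. On it $xx'\ne0$, so the two equations can be solved uniquely for $c_{j_0}$ and $c_{j_0+1}$. The variety is therefore isomorphic to an open subset of affine space, and is irreducible. Hence the ordered pairs of distinct roots of $\mathbf f$ form one Galois orbit.

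*A specialization with one multiple root.* Let $V$ be the $\bar F$-span of the $t^j$ with $j\in J$. The map $V\to\bar F[t]/(t-1)^2$ is onto. So its kernel $V'$ has dimension $|J|-2\ge n/2$, and some $f_1\in f_0+V$ is divisible by $(t-1)^2$.

By (7), $V'$ contains $u=t^i(t-1)^2u_0$, where $u_0$ is $1$, $t+2$ or $2t+1$ respectively. Note that $u_0(1)\ne0$ unless $p=3$.

The nonzero elements of $V'$ have $\dim V'>(n-1)/2$ different orders of vanishing at $0$, all in $[1,n-1]$. So some $v\in V'$ vanishes at $0$ to an order prime to $p$.

Let $D=\gcd(f_1,u,v)$. Since $f_1(0)\ne0$, we have $D(0)\ne0$ and $(t-1)^2\mid D\mid(t-1)^2u_0$. The polynomial $(f_1+yu+zv)/D$ has degree one in the indeterminates $y,z$, with coprime coefficients in $\bar F[t]$. It is therefore irreducible over $\bar F(y,z)$ and has no root in $\bar F$. Its $t$-derivative is nonzero by the choice of $v$, so it is separable.

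For general $y,z\in\bar F$, it follows that $f_2=f_1+yu+zv\in f_0+V$ has $1$ as its only multiple root. The multiplicity $e$ of this root satisfies $e=2$ or $e=p=3$.

*A transposition.* Let $(\mathcal O,\mathfrak m)$ be the completed local ring of $\bar F[c_j:j\in J]$ at the point $f_2$. Put $T=t-1$. By Hensel's lemma, $\mathbf f=PW$, where $W$ splits into linear factors over $\mathcal O$, the value of $W$ at $T=0$ is a unit, and
$$P=T^e+P_{e-1}T^{e-1}+\dots+P_0,\qquad P_j\in\mathfrak m.$$
The elements $\mathbf f(1)$ and $\mathbf f'(1)$ are linearly independent in $\mathfrak m/\mathfrak m^2$, because $V\to\bar F[t]/(t-1)^2$ is onto. Hence so are $P_0$ and $P_1$.

The Galois group of $P$ over $\operatorname{Frac}\mathcal O$ embeds in $\operatorname{Gal}(\Omega/K)$ and fixes the other roots of $\mathbf f$. If $e=2$, then $P$ is irreducible because $P_0\notin\mathfrak m^2$, and we obtain a transposition. If $e=p=3$, the discriminant of $P$ is
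$$P_1^2P_2^2-P_1^3-P_0P_2^3.$$
It has $\mathfrak m$-adic order $3$, so it is not a square. The Galois group of the cubic then contains an odd permutation, which is a transposition. ∎

**Lemma 6.2.**

(a) *The roots $x_1,\dots,x_n$ are linearly independent over $\bar F$.*

(b) *Let $\ell\ne p$ be prime, and let $m_1,\dots,m_n$ be integers that are not all congruent modulo $\ell$. Then $\prod x_a^{m_a}$ is not an $\ell$-th power in $\Omega$.*

*Proof.* (a) Suppose $\sum\xi_ax_a=0$ with $\xi_a\in\bar F$. Subtracting the image of this relation under the transposition $(a\,b)$ gives $(\xi_a-\xi_b)(x_a-x_b)=0$. So all the $\xi_a$ are equal. By (N) we have $\sum x_a\ne0$, so they are all zero.

(b) Suppose the product is an $\ell$-th power. Dividing it by its image under a suitable transposition shows that some ratio $x_a/x_b$ with $a\neq b$ is an $\ell$-th power. By Lemma 6.1, every such ratio is then an $\ell$-th power.

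We claim that $K_3=K(x_1,x_2,x_3)$ is a rational function field over $\bar F$ with $x_1,x_2,x_3$ among its variables. To see this, take independent indeterminates $y_1,y_2,y_3$, together with indeterminates $c_j$ for all but three $j\in J$. Solve the linear equations $\mathbf f(y_a)=0$ for the remaining three coefficients. This is possible because their determinant is a nonzero polynomial in the $y_a$.

The rational function field so obtained has transcendence degree $|J|$, and it is algebraic over the subfield generated by all the $c_j$. Hence the $c_j$ are algebraically independent, and the field is generated over them by three distinct roots of $\mathbf f$. By Lemma 6.1 it is isomorphic to $K_3$, with $y_a\mapsto x_a$. This proves the claim.

It follows that $x_1/x_3$ and $x_2/x_3$ are independent modulo $\ell$-th powers in $K_3$. By Kummer theory, $\operatorname{Gal}(\Omega/K_3)=S_{n-3}$ has $(\mathbb Z/\ell)^2$ as a quotient. This is impossible, because the abelianization of a symmetric group is cyclic. ∎

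*Proof of Theorem 3.* Choose an $F$-basis $\eta_1,\dots,\eta_n$ of $E$, and identify $z\in F^n$ with $\sum z_b\eta_b$. The linear forms $x_a(z)=\sum_bz_b\eta_b^{q^a}$, for $1\le a\le n$, are coordinates on $\mathbb A^n$ over $\bar F$. The polynomial $\prod_a(t-x_a(z))$ has coefficients in $F[z]$.

Let $X\subset\mathbb A^n_F$ be the locus where this polynomial has the prescribed coefficients and nonzero discriminant. Then $X(F)$ is the set of elements of $A$ of degree $n$.

Over $\bar F$, the variety $X$ is an étale $S_n$-cover of an open subset of $\mathbb A^{|J|}$. By Lemma 6.1 it is smooth and geometrically irreducible, with function field $\Omega$ over $\bar F$. The Lang–Weil estimate gives
$$|X(F)|=q^{|J|}+O_n(q^{|J|-1/2}).$$

Let $\chi$ be a nontrivial character of $E^\times$ of order dividing $Q$. As in [K1], the Lang isogeny of the torus $\operatorname{Res}_{E/F}\mathbb G_m\supset X$ gives a lisse rank one sheaf of weight zero with trace function $\chi$. Over $\bar F$ it is the tensor product of Kummer sheaves
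$$\bigotimes_a\mathcal K_{\chi^{q^{n-a}}}(x_a)=\mathcal K_\chi\Big(\prod_ax_a^{q^{n-a}}\Big).$$

If a prime $\ell$ divides the order of $\chi$, then $q\not\equiv1\pmod\ell$. By Lemma 6.2(b), the sheaf is geometrically nontrivial on $X$. So its compactly supported cohomology vanishes in degree $2|J|$.

Katz [K2, Theorem 12] bounds the sum of the compactly supported Betti numbers of a tensor product of Kummer sheaves on an affine variety. The bound depends only on the number of variables and on the number and degrees of the polynomials involved, and not on the characters. Here it is $O_n(1)$. The trace formula and Deligne's bound on weights [D] now give
$$\sum_{\alpha\in X(F)}\chi(\alpha)=O_n(q^{|J|-1/2}).$$
By (6), the number of primitive elements of $X(F)$ is
$$\kappa q^{|J|}+O_n\big(2^rq^{|J|-1/2}\big).\tag{8}$$

An element $\alpha$ is normal over $\mathbb F_{q^d}$ if and only if the circulant determinant of its conjugates over that field is nonzero. Over $\bar F$, this determinant is a product of $n/d$ nonzero linear forms in the $x_a$. By Lemma 6.2(a), none of these forms vanishes identically on $X$. So only $O_n(q^{|J|-1})$ points of $X(F)$ fail to be completely normal.

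For fixed $n$ and $q\to\infty$, both $2^r$ and $1/\kappa$ are $q^{o(1)}$. Hence (8) exceeds the number of these exceptional points once $q$ is large. ∎
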